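\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\mathbf d}
\newcommand{\m}{\mathbf m}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\nil}{\varnothing}
\newcommand{\R}{\check R}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Colored ice and Demazure atoms for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solvable colored lattice models for the Cartan types $B$, $C$ and
$D$. Their partition functions are the images of a monomial under
Demazure--Lusztig operators, with unequal parameters allowed, and they include
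all values of the standard Iwahori Whittaker functions of these types. In the
crystal limit, for every dominant weight, the models reduce to systems with
monomial weights whose states are exactly the crystal Demazure atoms or, with
other boundary conditions, the Demazure crystals. The colors compute right keys
from symplectic and orthogonal Gelfand--Tsetlin patterns.
\end{abstract}
\maketitle

\section{Introduction}

Many special functions of representation theory are partition functions of
solvable lattice models, and their functional equations are then consequences
of the Yang--Baxter equation. Building on the colored models of Borodin and
Wheeler~\cite{BW}, Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG} showed
that the Demazure atoms of $\mathrm{GL}(r)$ are of this kind. Their main result
has two halves. The partition function of a colored five-vertex model is a
polynomial Demazure atom, and the states of the model form the corresponding
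subset of the crystal. We prove both halves for all the remaining classical
Cartan types and all dominant weights. We also lift the first half from the
$0$-Hecke algebra to the Hecke algebra with unequal parameters.

In type $A$ the Hecke deformation is due to \cite{BW,BBBGI,BN}, and
Yang~\cite{Yang} realized Demazure crystals as sets of states. Outside type $A$
the closest work is that of Buciumas and Scrimshaw~\cite{BS}, who colored
Ivanov's U-turn model~\cite{Ivanov} and obtained the polynomial Demazure atoms
and characters of $\mathrm{Sp}(2r)$ and $\mathrm{SO}(2r+1)$. They conjectured
that their colors compute crystal keys, and they raised the problem of deforming
their models to Iwahori Whittaker functions and nonsymmetric Hall--Littlewood
polynomials. One of the four Yang--Baxter equations was missing from~\cite{BS}.
It was supplied by Gustafsson and Westerlund~\cite{GW}, who also announced work
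in progress on Whittaker functions of types $B$ and $C$. Zhong~\cite{Zhong}
found a stochastic model with signed colors whose recursions are related to the
Demazure--Lusztig operators of type $C$. An uncolored model for symmetric
Hall--Littlewood polynomials of type $BC$ is due to Wheeler and
Zinn-Justin~\cite{WZ}.

To state our results, let $T_w$ be the Demazure--Lusztig operator attached to a
signed permutation $w$. It depends on three parameters $t,a,b$. Let
$\widehat T_u=q_uT_u^{-1}$, where $q_u$ is the eigenvalue of $T_u$ on constants.
These operators are reviewed in Section~\ref{sec:ops}.

\begin{theorem}\label{thm:A}
Let $\lambda_1\geqslant\cdots\geqslant\lambda_r\geqslant0$ be all in $\mathbb Z$
or all in $\frac12+\mathbb Z$, and in the second case put $b=-1$. The colored
systems $\Sy_{\lambda,u,w}$ of Section~\ref{sec:ice} satisfy the Yang--Baxter
and reflection equations. For all signed permutations $u$ and $w$, their
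normalized partition functions are
\[Z(\Sy_{\lambda,u,w})=T_w\widehat T_u\,\z^\lambda .\]
\end{theorem}

Suitable values of $a$ and $b$ give the types $B_r$, $C_r$ and $D_r$. Fix one of
these types, with Weyl group $W$. Let $\lambda$ be any dominant weight, possibly
a spin weight, and let $\B_\lambda$ be its crystal. Write $\B_\lambda(w)$ for
the Demazure crystal and
$\B^\circ_\lambda(w)=\B_\lambda(w)\setminus\bigcup_{y<w}\B_\lambda(y)$ for the
crystal Demazure atom.

\begin{theorem}\label{thm:B}
Let $u,w\in W$. At $t=0$, cancellations at the boundary turn $\Sy_{\lambda,u,w}$
into a system $\Sy^\circ_{\lambda,u,w}$ in which every state has a monomial
weight with coefficient $1$, and
\[Z(\Sy^\circ_{\lambda,u,w})=\partial^\circ_w\,\partial_{u^{-1}}\z^\lambda .\]
For each $u$ there is a weight-preserving bijection
$\bigsqcup_{w\in W}\Sy^\circ_{\lambda,u,w}\to\B_\lambda$. These bijections map
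$\Sy^\circ_{\lambda,1,w}$ onto $\B_\lambda^\circ(w)$, and
$\Sy^\circ_{\lambda,u,1}$ onto $\B_\lambda(u^{-1})$.
\end{theorem}

Taking $u=1$ and $w\in S_r$ gives back the atoms of $\mathrm{GL}(r)$. As far as
we know, there was no earlier lattice model for Demazure atoms in type $D$ or
for spin weights, and none for the polynomials of Theorem~\ref{thm:A} in
general. In types $B$ and $C$, Theorem~\ref{thm:B} proves for our models the
compatibility with crystals that was conjectured in~\cite{BS}. Our bijection is
Littelmann's string parametrization, and we do not compare it with the tableau
bijections proposed there.

We obtain no lattice model for the exceptional types. A reflection subgroup of
a group of signed permutations has only classical components. So the classical
types are the only ones in which $W$ can act by permuting and inverting row
parameters, and any model for the others would have to be of a different kind.

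\subsection{Keys for the classical groups}\label{sec:keys}
The right key of an element of $\B_\lambda^\circ(w)$ is the extremal element of
weight $w\lambda$. For other ways of computing keys outside type $A$, see
\cite{JL,Santos,Fujita}. Our models lead to the following rule. Let $w_0$ be the
long element of $W$ and put $\lambda^*=-w_0\lambda$. Thus $\lambda^*=\lambda$,
except in type $D_r$ with $r$ odd, where the last entry changes sign.

A \emph{pattern} $P$ is a stack of layers, numbered $k=1,\ldots,r$ in types $B$
and $C$ and $k=1,\ldots,r-1$ in type $D$. Layer $k$ has a top row
$\kappa=(\kappa_k,\ldots,\kappa_r)$, a middle row $\nu$, and a bottom row
$\mu=(\mu_{k+1},\ldots,\mu_r)$, which is also the top row of the next layer. The
first top row is $\lambda^*$. All entries lie in $\lambda_1+\mathbb Z$, except
that in type $B$ the entry $\nu_r$ may be anywhere in $\frac12\mathbb Z$. The
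rows interlace:
\begin{equation}\label{eq:interlace}
\kappa_j\geqslant\nu_j\geqslant\kappa_{j+1},\qquad
\nu_j\geqslant\mu_{j+1}\geqslant\nu_{j+1}.
\end{equation}
In types $B$ and $C$ we have $\nu=(\nu_k,\ldots,\nu_r)$. We require
\eqref{eq:interlace} for $k\leqslant j\leqslant r-1$, and
$\kappa_r\geqslant\nu_r\geqslant0$. We put
\begin{equation}\label{eq:nk}
n_k=\sum_j\kappa_j-2\sum_j\nu_j+\sum_j\mu_j .
\end{equation}
In type $D$ we have $\nu=(\nu_k,\ldots,\nu_{r-1})$. We require
\eqref{eq:interlace} for $k\leqslant j\leqslant r-2$, and
$\kappa_{r-1}\geqslant\nu_{r-1}\geqslant\max(|\kappa_r|,|\mu_r|)$. We define
$n_k$ by \eqref{eq:nk} with $\kappa_r+\mu_r$ replaced by $|\kappa_r-\mu_r|$, and
$n_r$ is the negative of the bottom entry of $P$. In all types
$\wt(P)=(n_1,\ldots,n_r)$.

\subsection*{The algorithm}
Read the layers from the top. In each layer, circle simple reflections in the
following order.
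\begin{enumerate}
\item For increasing $j$ in the range of \eqref{eq:interlace}, circle $s_j$ if
$\nu_j=\kappa_{j+1}$.
\item In types $B$ and $C$, circle $s_r$ if $\nu_r=0$. In type $D$, circle
$s_{r-1}$ if $\nu_{r-1}=\max(\kappa_r,\mu_r)$, and circle $s_r$ if
$\nu_{r-1}=-\min(\kappa_r,\mu_r)$.
\item For decreasing $j$ in the range of \eqref{eq:interlace}, circle $s_j$ if
$\nu_j=\mu_{j+1}$.
\end{enumerate}
Let $*$ be the $0$-Hecke product on $W$, so that $s_i*y$ is the longer of $y$
and $s_iy$. If $s_{j_1},\ldots,s_{j_l}$ are the circled reflections in order,
put $\Omega(P)=s_{j_l}*\cdots*s_{j_1}$. We will show that patterns parametrize
$\B_\lambda$, and that the element attached to $P$ lies in
$\B^\circ_\lambda(\Omega(P)w_0)$.

For example, take type $D_3$, $\lambda=(2,1,0)$, and the pattern with rows
\[(2,1,0),\quad(1,1),\quad(1,-1),\quad(1),\quad(0).\]
Its weight is $(1,0,0)$. We circle $s_1,s_3,s_1$ in the first layer and $s_3$ in
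the second. Hence $\Omega=s_1s_3s_1$ and $\Omega w_0=s_2s_1s_3$, and the key has
weight $(0,-1,2)$. Accordingly $z_1$ occurs in
\[\partial^\circ_2\partial^\circ_1\partial^\circ_3\,z_1^2z_2
=z_1+z_2+z_3+z_1z_2^{-1}z_3+z_2^{-1}z_3^2 .\]

\subsection{A sketch of the proofs}
Our left-moving rows are essentially the inverses of our right-moving rows. The
Yang--Baxter equations therefore all reduce to a single one, and the method of
Sklyanin~\cite{Sklyanin} gives the recursions for $T_1,\ldots,T_{r-1}$. The
remaining recursion comes from a computation with one path. For integral weights
it needs a deformed last column; special boundary sites play a similar role in
the uncolored models of~\cite{WZ,vDE}. This proves Theorem~\ref{thm:A} in
Section~\ref{sec:ice}. In Section~\ref{sec:limit} we set $t=0$, remove the
negative weights, and identify the surviving states with patterns.
Sections~\ref{sec:crystals} and~\ref{sec:bijection} show that two paths meet
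exactly when one of the inequalities cutting $\B_\lambda$ out of the string cone
is an equality, and that these equalities determine the key.

\section{Demazure--Lusztig operators}\label{sec:ops}

Let $r\geqslant2$. The group $W_B$ of signed permutations is generated by the
transpositions $s_1,\ldots,s_{r-1}$ and the change $\sigma$ of the last sign. It
acts on functions of $\z=(z_1,\ldots,z_r)$, with $\sigma$ inverting $z_r$. Put
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$, and define
\begin{equation}\label{eq:T}
T_i=t+\frac{1-t\z^{\alpha_i}}{1-\z^{\alpha_i}}(s_i-1),\qquad
T_\sigma=-ab+\frac{(1-az_r)(1-bz_r)}{1-z_r^2}(\sigma-1).
\end{equation}
These operators satisfy the braid relations of $W_B$, together with
\[(T_i-t)(T_i+1)=0,\qquad(T_\sigma+ab)(T_\sigma+1)=0 ;\]
see \cite{Lusztig,Sahi}. So $T_w$ is defined by any reduced word for $w$. The
operator $\widehat T_u=q_uT_u^{-1}$ is the product, in reverse order, of the
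corresponding factors $T_i+1-t$ and $T_\sigma+1+ab$.

Put $\delta=(r,\ldots,2,1)$. If $\dd=u\delta$, then $s_iu>u$ if and only if
$d_i>d_{i+1}$, and $\sigma u>u$ if and only if $d_r>0$. Counting inversions
gives
\begin{equation}\label{eq:q}
q_u=t^{\#\{k<j\,:\,d_j>d_k\}+\#\{k<j\,:\,d_j<-d_k\}}\,
(-ab)^{\#\{k\,:\,d_k<0\}} .
\end{equation}
For the individual Cartan types we specialize as follows.
\begin{equation}\label{eq:params}
\begin{array}{l|c|c|c}
&\alpha_r&s_r&(a,b)\\\hline
C_r&2\epsilon_r&\sigma&(t^{1/2},-t^{1/2})\\
B_r,\ \lambda\text{ integral}&\epsilon_r&\sigma&(-1,t)\\
B_r,\ \lambda\text{ half-integral}&\epsilon_r&\sigma&(t,-1)\\
D_r&\epsilon_{r-1}+\epsilon_r&\sigma s_{r-1}\sigma&(1,-1)
\end{array}
\end{equation}
In each case $T_{s_r}$ is given by the first formula in \eqref{eq:T} with $i=r$,
and for $w\in W$ the operator $T_w$ is the product of the $T_{s_i}$ along a
reduced word in $W$. This is clear in types $B$ and $C$. In type $D$ we have
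$T_\sigma=\sigma$, so $T_\sigma T_y=T_{\sigma y}$ for every $y\in W_B$. It
follows that $\sigma T_{r-1}\sigma\,T_y=T_{s_ry}$ whenever
$\langle y\delta,\alpha_r^\vee\rangle>0$, which is what is needed.

At $t=0$ the operator $T_{s_i}$ becomes
$\partial_i^\circ=(\z^{\alpha_i}-1)^{-1}(1-s_i)$, and $T_{s_i}+1-t$ becomes the
Demazure operator $\partial_i=\partial_i^\circ+1$. Thus for $u,w\in W$
\begin{equation}\label{eq:limit}
T_w\widehat T_u\big|_{t=0}=\partial_w^\circ\,\partial_{u^{-1}} .
\end{equation}

\section{Colored ice models for the classical groups}\label{sec:ice}

The \emph{colors} are the integers $\pm1,\ldots,\pm r$ in their usual order. The
empty spin $\nil$ is considered smaller than all of them. A horizontal edge
carries $\nil$ or one color. A vertical edge carries a multiset $\m$ of colors.
We write $m_c$ for the multiplicity of $c$, and $m_{>c}$, $m_{<c}$, $|\m|$ for
the evident sums.

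Let $p_0\in\{0,\frac12\}$ be congruent to $\lambda_1$ modulo $\mathbb Z$. The
columns are labeled $N,N-1,\ldots,p_0$ from left to right, where
$N\geqslant\lambda_1$. Each column has a parameter $\beta$, which is $b$ for the
column labeled $0$ and is zero for the others. There are $r$ double rows,
numbered from the top. The $k$-th consists of a $\Gamma$ row, in which paths
move right, above a $\Delta$ row, in which they move left. The two rows are
joined on the right by a cap, and both have parameter $z=z_k$.

Suppose that a vertex has $\m$ on its top edge, that the spin $i$ enters
horizontally, and that $j$ leaves horizontally. Then the bottom edge carries
$\m$ with $i$ added and $j$ removed. The Boltzmann weights are as follows, where
$c$ and $d$ are colors.
\begin{equation}\label{eq:weights}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
i\to j&\Gamma&\Delta\\\hline
\nil\to\nil&1-\beta zt^{|\m|}&1\\
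c\to\nil&1&z\\
\nil\to d&z(1-t^{m_d})t^{m_{>d}}&(1-t^{m_d})t^{m_{<d}}\\
c\to c&zt^{m_{>c}}&(z-\beta t^{m_c})t^{m_{<c}}\\
c\to d\quad(c<d)&z(1-t^{m_d})t^{m_{>d}}&\beta(1-t^{m_d})t^{m_{<d}}\\
c\to d\quad(c>d)&0&z(1-t^{m_d})t^{m_{<d}}
\end{array}
\end{equation}
Let $V$ have a basis $|i\rangle$ indexed by the horizontal spins. On the span of
the colors define $H$ by
\[H|c\rangle=|{-c}\rangle,\qquad
H|{-c}\rangle=-ab\,|c\rangle+(1+ab)|{-c}\rangle\qquad(c>0).\]
The weight of a cap with $i$ above and $j$ below is the coefficient of
$|j\rangle$ in $K(z)|i\rangle$, where
\begin{equation}\label{eq:K}
\begin{aligned}
K(z)&=(1-az)(z-b)&&\text{on }|\nil\rangle,\\
zK(z)&=(1-tz^2)H+(a+tb)z-(1+ab)&&\text{on the colors.}
\end{aligned}
\end{equation}

In the system $\Sy_{\lambda,u,w}$, a path of color $(u\delta)_k$ enters at the
top of column $\lambda_k$, for each $k$. The left edge of the $k$-th $\Delta$
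row has color $-(w\delta)_k$. All other boundary edges are empty. Put
\[\theta(z)=\begin{cases}z-b&\text{if }p_0=0,\\1&\text{if }p_0=\frac12,\end{cases}
\qquad\eta(z)=(1-t)(1-tz^2)z^N\theta(z).\]
The normalized partition function $Z$ is the sum of the weights of the states,
divided by $\prod_k\eta(z_k)$. In type $D$ with $\lambda_r<0$ we define
$\Sy_{\lambda,u,w}=\Sy_{\sigma\lambda,\sigma u,w}$. This is consistent with
Theorem~\ref{thm:A}, since $\widehat T_{\sigma u}=\widehat T_u\sigma$ in type
$D$.

The weights are polynomial in $t,a,b$, so in the proofs of this section we may
take these parameters to be generic, subject to $b=-1$ when $p_0=\frac12$. We
regard the vertices as operators $\Gamma(z)$ and $\Delta(z)$ on
$V\otimes\mathcal F$, where $\mathcal F$ is spanned by the multisets.
Subscripts $1$ and $2$ indicate on which factor of $V\otimes V$ an operator
acts. Define $S$ on $V\otimes V$ by $S|i,i\rangle=t|i,i\rangle$ and
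\[S|i,j\rangle=t|j,i\rangle,\qquad
S|j,i\rangle=|i,j\rangle+(t-1)|j,i\rangle\qquad(i>j).\]
Then $(S-t)(S+1)=0$. The R-matrix is $\R(\xi)=(1-\xi)S+1-t$. We call an
operator-valued function $A(x,y)$ \emph{exchangeable} if
\[\R(x/y)\,A(x,y)=A(y,x)\,\R(x/y).\]

\begin{proposition}[Yang--Baxter equation]\label{prop:ybe}
The function $\Gamma_2(y)\Gamma_1(x)$ is exchangeable.
\end{proposition}

\begin{proof}
Borodin and Wheeler \cite[Sections 2.2--2.3]{BW} prove this for weights that
depend on a spin parameter $s$. With denominators cleared, and in the order of
\eqref{eq:weights}, their weights are
\begin{gather*}
1-szt^{|\m|},\qquad1-s^2t^{|\m|},\qquad z(1-t^{m_d})t^{m_{>d}},\\
(z-st^{m_c})t^{m_{>c}},\qquad z(1-t^{m_d})t^{m_{>d}},\qquad
s(1-t^{m_d})t^{m_{>d}}.
\end{gather*}
Replace $z$ by $\beta z/s$, and multiply by $s/\beta$ those weights in which a
color leaves. Neither step affects the equation, because $\R$ depends only on
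$x/y$ and conserves the number of colors. Now let $s\to0$. The result is
polynomial in $\beta$, so $\beta=0$ is included.
\end{proof}

Put $x^*=1/(tx)$. Let $E$ act on $V$ by $1$ on $|\nil\rangle$ and by $-t$ on the
colors. Let $\mathsf N$ count the paths on vertical edges.

\begin{lemma}\label{lem:inverse}
We have
$\Gamma(x^*)^{-1}=(1-\beta x^*)^{-1}\,t^{-\mathsf N}E^{-1}\Delta(x)E$.
\end{lemma}

\begin{proof}
Both sides preserve the multiset $M$ of all colors present. Fix $M$, so that a
basis vector is determined by its horizontal spin. Let $g=\Gamma(x^*)f$, and put
$F_j=\sum_{i\leqslant j}f_i$ and $G_j=\sum_{\nil<i\leqslant j}g_i$. Let $F$ and
$G$ be the full sums. From \eqref{eq:weights},
\[g_\nil=F-\beta x^*t^{|M|}f_\nil,\qquad
G_j=x^*\bigl(t^{M_{>j}}F_j-t^{|M|}f_\nil\bigr).\]
Taking $j$ maximal gives $(1-\beta x^*)t^{|M|}f_\nil=g_\nil-txG$. Hence
\[(1-\beta x^*)\,t^{|M|}F_j
=t^{M_{\leqslant j}}\bigl(g_\nil-tx(G-G_j)-\beta G_j\bigr).\]
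Now take differences in $j$. The entry $i\to j$ of
$(1-\beta x^*)t^{|M|}\Gamma(x^*)^{-1}$ is seen to be the $\Delta(x)$ weight,
multiplied by $-t$ if $i$ is a color and by $-1$ if $j$ is a color. Finally,
$|M|$ is the value of $\mathsf N$ on the output, plus one if $j$ is a color.
\end{proof}

We say that $U(x)$ satisfies the \emph{reflection equation} if
\[Y_U(x,y):=U_1(y)\,\R(x^*/y)\,U_1(x)\]
is exchangeable. The ratio $x^*/y=1/(txy)$ is symmetric in $x$ and $y$, so
$\R(x^*/y)$ is itself exchangeable. Since $y^*/x^*=x/y$, we also have the
following principle:
\begin{equation}\label{eq:dress}
\text{if $A$ and $Y$ are exchangeable, then so is }
A(y^*,x^*)^{-1}\,Y(x,y)\,A(x,y).
\end{equation}

\begin{proposition}[Reflection equation]\label{prop:re}
The matrix $E^{-1}K(x)$ satisfies the reflection equation.
\end{proposition}

\begin{proof}
We use the Baxterization of \cite{IO,KM}. Let $J$ be $aH^{-1}$ on the colors and
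$0$ on $|\nil\rangle$. We first claim that $J_1SJ_1$ commutes with $S$. On the
span of the $|i,j\rangle$ with at least one empty spin, $J_1SJ_1$ vanishes. For
$0<c\leqslant d$, consider the span of the $|i,j\rangle$ with
$\{|i|,|j|\}=\{c,d\}$. Here $S$ and $H_1^{-1}$ act as the generators of a Hecke
algebra of type $B_2$ on a module with cyclic vector $|{-c},-d\rangle$. It is
the regular module if $c<d$, and the module induced from $S\mapsto t$ if $c=d$.
The vectors $|i,j\rangle$ are its standard basis, up to powers of $t$. On this
span the claim is the braid relation.

Put $L(x)=tx-J$ and
\[A(x,y)=L_1(y)SL_1(x)=J_1SJ_1+t^2xyS-t(xJ_1S+ySJ_1).\]
The first two terms are exchangeable. So is the third: by the quadratic
relation, both $y\R(x/y)(xJ_1S+ySJ_1)$ and $(yJ_1S+xSJ_1)\,y\R(x/y)$ equal
\[(y-x)(xSJ_1S+tyJ_1)+(1-t)xy(J_1S+SJ_1).\]
The exchange relation for $A$ at $(x^*,y)$ may be written
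\[L_1(y)\R(x^*/y)L_1(x^*)^{-1}=S^{-1}L_1(x^*)^{-1}\R(x^*/y)L_1(y)S.\]
So $\widetilde K(x)=L(x^*)^{-1}L(x)$ has
$Y_{\widetilde K}=A(y^*,x^*)^{-1}\R(x^*/y)A(x,y)$, which is exchangeable by
\eqref{eq:dress}. It remains to see that
\[K(x)=\frac{(1-ax)(x-b)}{tx^2}\,E\widetilde K(x).\]
On $|\nil\rangle$ this is clear. The eigenvalues of $H$ are $1$ and $ab$. On the
two eigenspaces, both sides equal $-(tx-a)(x-b)/x$ and $-(1-ax)(1-tbx)/x$,
respectively.
\end{proof}

Let $\mathbf B_c(x)$ be the transfer matrix of a double row with parameter $x$
whose left edges carry $\nil$ above and the color $c$ below.

\begin{proposition}\label{prop:exchange}
For colors $c<d$,
\[(1-x/y)\,\mathbf B_c(y)\mathbf B_d(x)
=(1-tx/y)\,\mathbf B_d(x)\mathbf B_c(y)-(1-t)\,\mathbf B_d(y)\mathbf B_c(x).\]
\end{proposition}

\begin{proof}
Let $\mathbb G(x)$ be the product of the operators $\Gamma(x)$ along a row, the
leftmost column acting first. By Proposition~\ref{prop:ybe},
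$A(x,y)=\mathbb G_2(y)\mathbb G_1(x)$ is exchangeable. Following
\cite{Sklyanin}, put $U(x)=\mathbb G(x^*)^{-1}\widetilde K(x)\mathbb G(x)$. The
exchange relation for $A$ at $(x^*,y)$ gives
\[\mathbb G_1(y)\R(x^*/y)\mathbb G_1(x^*)^{-1}
=\mathbb G_2(x^*)^{-1}\R(x^*/y)\mathbb G_2(y).\]
Therefore $Y_U=A(y^*,x^*)^{-1}Y_{\widetilde K}(x,y)A(x,y)$, and $Y_U$ is
exchangeable by \eqref{eq:dress}.

By Lemma~\ref{lem:inverse}, the entry $\nil\to c$ of $U(x)$ is
$h(x)t^{-\mathsf N}\mathbf B_c(x)$, with a nonzero scalar $h(x)$ independent of
$c$. Apply $Y_U(x,y)$ to $|\nil,\nil\rangle$, and keep the components in which
both spins are colors. The only contributions pass through $|c,\nil\rangle$ and
then $|\nil,c\rangle$. So, up to a power of $t$ depending on $\mathsf N$ and a
nonzero factor symmetric in $x$ and $y$, we obtain
\[\Phi(x,y)=\sum_{c,d}|d,c\rangle\,\mathbf B_d(y)\mathbf B_c(x).\]
Since $\R(\xi)$ acts on $|\nil,\nil\rangle$ by $1-t\xi$, it follows that
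$\R(x/y)\Phi(x,y)=(1-tx/y)\Phi(y,x)$. Take the coefficient of $|d,c\rangle$.
\end{proof}

\begin{lemma}\label{lem:onerow}
Consider one double row, with a single path entering in column $p$ and leaving
on the left. Its partition function, as a matrix from the entering color to the
leaving color, is
\[\eta(z)\bigl(z^pH+(T_\sigma z^p)\,\mathrm{Id}\bigr),\]
where $T_\sigma$ acts in the variable $z$.
\end{lemma}

\begin{proof}
The states in which the path goes through the cap contribute
$(1-t)z^{N+p+1}\theta(z)K(z)$. In the others the path keeps its color and passes
from the $\Gamma$ row to the $\Delta$ row in some column $l\leqslant p$. They
contribute $(1-t)z^N(1-az)(z-b)Q$, where
\[Q=\begin{cases}
z^{-p}+(1-t)\sum_{1/2\leqslant l<p}z^{p-2l}&\text{if }p_0=\frac12,\\
(1-bz)\bigl(z^{-p}+(1-t)\sum_{1\leqslant l<p}z^{p-2l}\bigr)+(1-t)z^p
&\text{if }p_0=0<p,\\
1-btz&\text{if }p=0.
\end{cases}\]
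Recall that $b=-1$ in the first case. In all three cases, summing gives
\[(z-b)Q=\theta(z)\,
\frac{(1-tz^2)(1-bz)z^{-p}-(1-t)(z-b)z^{p+1}}{1-z^2}.\]
The lemma now follows from \eqref{eq:K} and the two identities
\begin{gather*}
(a+tb)z-(1+ab)-\frac{(1-t)z(1-az)(z-b)}{1-z^2}
=(1-tz^2)\,\frac{(a+b)z-(1+ab)}{1-z^2},\\
T_\sigma z^p=\frac{(1-az)(1-bz)z^{-p}+\bigl((a+b)z-(1+ab)\bigr)z^p}{1-z^2}.
\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $Z_w=Z(\Sy_{\lambda,u,w})$. Suppose that $i<r$ and $s_iw>w$. Then the
colors $c$ and $d$ leaving the double rows $i$ and $i+1$ satisfy $c<d$.
Proposition~\ref{prop:exchange} says that
\[\mathbf B_c(z_{i+1})\mathbf B_d(z_i)
=T_i\bigl(\mathbf B_d(z_{i+1})\mathbf B_c(z_i)\bigr).\]
The normalizing factor is symmetric, so $Z_{s_iw}=T_iZ_w$.

Next suppose that $\sigma w>w$, so that the color leaving the last double row is
$-c$ with $c>0$. Exactly one path enters that double row, in some column $p$,
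and its color is $c$ or $-c$. By Lemma~\ref{lem:onerow}, the normalized
contributions of the double row to $Z_w$ and $Z_{\sigma w}$ are respectively
\[z_r^p\ \text{ and }\ T_\sigma z_r^p,\qquad\text{or}\qquad
(T_\sigma+1+ab)z_r^p\ \text{ and }\ -ab\,z_r^p .\]
In both cases the second is $T_\sigma$ of the first. The rest of the grid does
not involve $z_r$, so $Z_{\sigma w}=T_\sigma Z_w$. Thus $Z_w=T_wZ_1$ for all
$w$.

Finally take $w=u$, and let $\dd=u\delta$. Colors change only at caps, and there
only by a sign. So the path $d_1$ must run from column $\lambda_1$ to the first
cap, change sign, and traverse the whole $\Delta$ row. The other paths then go
straight down. This double row has weight $\eta(z_1)z_1^{\lambda_1}$, multiplied
by $t$ for each $j>1$ with $d_j>d_1$, by $t$ for each $j>1$ with $d_j<-d_1$, and
by $-ab$ if $d_1<0$. The same argument applies to the later double rows. So
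there is a single state, and $Z_u=q_u\z^\lambda$ by \eqref{eq:q}. Therefore
$Z_1=q_uT_u^{-1}\z^\lambda=\widehat T_u\z^\lambda$.
\end{proof}

As an application, consider a split semisimple $p$-adic group whose dual group
has type $B_r$, $C_r$ or $D_r$. Let $v^{-1}$ be the cardinality of the residue
field and $\varpi$ a uniformizer. By \cite[Section 3]{BBBGI}, the standard
Iwahori Whittaker functions $\phi_w$ are determined by their values at elements
$\varpi^{-\lambda}u$, where $\lambda$ is ``$u$-almost dominant.'' For such
$\lambda$ the weight $\lambda+\rho$ is dominant, where $\rho$ is the Weyl
vector. In the normalization used there,
\[\phi_w(\varpi^{-\lambda}u)
=v^{\ell(u)}\mathfrak T_w\mathfrak T_u^{-1}\z^\lambda,\qquad
\mathfrak T_i=\frac{(1-v)+(v\z^{-\alpha_i}-1)s_i}{\z^{\alpha_i}-1}.\]

\begin{corollary}
With $t=v^{-1}$, and with $a,b$ chosen from \eqref{eq:params} for the weight
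$\lambda+\rho$,
\[\phi_w(\varpi^{-\lambda}u)
=(-v)^{\ell(u)+\ell(w)}\,\z^{-\rho}Z(\Sy_{\lambda+\rho,u,w}).\]
\end{corollary}

\begin{proof}
We have $\z^\rho\mathfrak T_i\z^{-\rho}=-vT_{s_i}$ and $q_u=t^{\ell(u)}$. Apply
Theorem~\ref{thm:A}.
\end{proof}

\section{The crystal limit}\label{sec:limit}

Fix a type in \eqref{eq:params} and set $t=0$. The colors on a horizontal cut
have distinct absolute values, so the vertical edges carry sets. Let $\C$ be the
set of colors entering a vertex with $\beta=0$. A $\Gamma$ vertex sends out
horizontally either nothing or $\max\C$, and a $\Delta$ vertex either nothing or
$\min\C$. In both cases the weight is $z$ if the edge to the right is occupied,
and is $1$ otherwise.

Number the paths entering the $k$-th double row $k,\ldots,r$ from left to right.
This numbering goes by position and ignores color. Let $\kappa_j$, $\nu_j$ and
$\mu_j$ be the columns of the $j$-th path above, between and below the two rows.
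A path through the cap is given $\nu_r=p_0$, and there is no $\mu_k$, because
the $k$-th path leaves on the left. A horizontal edge holds at most one path,
which is expressed by \eqref{eq:interlace} and $\kappa_r\geqslant\nu_r$. The
columns other than the last contribute $z^{N+n_k}$, with $n_k$ as in
\eqref{eq:nk}.

The negative weights all occur in the last column and the cap. We treat these
together as the \emph{wall}, and divide its weight by $\theta(z)$. From now on
$\C$ is the set of colors entering the $\Gamma$ vertex of the wall.

\begin{lemma}\label{lem:wall}
In the four cases below, the wall acts as follows. If $\C$ is empty it
contributes the scalar shown. Otherwise it applies the operator shown to
$\max\C$, and then sends left either nothing or the smallest color, with weight
$1$.
\[\begin{array}{l|c|c}
&\C\text{ empty}&\C\text{ nonempty}\\\hline
C_r&1&H\\
B_r,\ \text{integral}&1+z&H\\
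B_r,\ \text{half-integral}&1+z&1+zH\\
D_r,\ \text{half-integral}&1-z^2&1+zH
\end{array}\]
Here $H|c\rangle=|-|c|\,\rangle$ in types $B$ and $C$, and
$H|c\rangle=|{-c}\rangle$ in type $D$.

In type $D$ with $\lambda$ integral, the signs of the colors in column $0$ may
be forgotten. An empty wall then has weight $1-z^2$. Otherwise the following
outcomes each have weight $1$, and there are no others: nothing leaves;
$\C=\{c\}$ and one of $\pm c$ leaves; $\C$ has at least two elements and
$-\max_{c\in\C}|c|$ leaves.
\end{lemma}

\begin{proof}
In the first four cases the last column has $\beta=0$. If $\C$ is nonempty, then
either nothing enters the cap, or $\max\C$ does and two more edges are occupied.
What the $\Delta$ vertex sends out depends only on the set that enters it. So
the operator is
\[(1-az)(z-b)+z^2K(z)=(1-az)(z-b)+z\bigl(H+az-1-ab\bigr),\]
and the scalar is $(1-az)(z-b)$. Substitute $(a,b)=(0,0)$, $(-1,0)$, $(0,-1)$,
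$(1,-1)$, and divide by $\theta=z$, $z$, $1$, $1$, respectively.

In the last case $\beta=-1$ and $\theta=1+z$. Before division, the empty wall
has weight $(1+z)(1-z^2)$. Otherwise let $c=\max\C$ and $\m=\C\setminus\{c\}$.
There are three ways to reach the $\Delta$ vertex. Nothing enters the cap, with
weight $1-z^2$; or $c$ enters and returns as $c$, with weight $z$; or it returns
as $-c$, with weight $1$. A returning color $i$ stays in the column with weight
$z$. It leaves with weight $1+z$ if it is smaller than everything in $\m$. It is
replaced by $\min\m$ with weight $z$ if $\min\m<i$, and with weight $-1$ if
$\min\m>i$.

Add these contributions, ignoring the signs of the colors that stay. Nothing
leaves with weight $(1-z^2)+z^2+z=1+z$. If $\C=\{c\}$, then $c$ leaves with
weight $(1-z^2)+z(1+z)=1+z$, and $-c$ leaves with weight $1+z$. Otherwise let
$g=\min\C$. If $g<-c$, then only $g$ can leave, with weight $(1-z^2)+z^2+z=1+z$.
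If $g>-c$, then $g$ leaves with weight $(1-z^2)+z^2-1=0$, and $-c$ leaves with
weight $1+z$. The outcome does not depend on the signs in $\C$. Since colors in
column $0$ interact only with the wall, forgetting their signs is legitimate in
every double row.
\end{proof}

We now define $\Sy^\circ_{\lambda,u,w}$. It uses the wall of
Lemma~\ref{lem:wall}, with each term of $1+z$ or $1+zH$ counted as a separate
state. The weight of a state includes the normalizing factor
$\prod_kz_k^{-N}$. In type $D$ we make one further change. The empty wall is
given weight $1$, and \emph{the rightmost path may not move right in the
$\Gamma$ row and then left in the $\Delta$ row unless it changes sign at the
wall}. In other words, without a sign change we require
$\nu_r=\min(\kappa_r,\mu_r)$, where $\mu_r=\infty$ if $k=r$.

\begin{remark}
This rule is local once one more spin is allowed. Mark the empty horizontal
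edges that lie to the right of all paths in a double row. In the column where
the marking stops, forbid the top and bottom edges from both being empty.
\end{remark}

\begin{proposition}\label{prop:reduced}
The double rows of $\Sy^\circ$ have the same normalized transfer matrices as
those of $\Sy$ at $t=0$, with signs in column $0$ forgotten in type $D$. In
particular they satisfy Proposition~\ref{prop:exchange}, and
$Z(\Sy^\circ_{\lambda,u,w})=\partial_w^\circ\partial_{u^{-1}}\z^\lambda$.
\end{proposition}

\begin{proof}
Only the last change needs justification. Fix all positions except $\nu_r$, and
suppose that $l=\min(\kappa_r,\mu_r)>p_0$. Consider the terms without a sign
change. In these the colors do not depend on $\nu_r$, since the $r$-th path can
meet the previous one only in the columns $\kappa_r$ and $\mu_r$. The factors
that depend on $\nu_r$ add up to
\[z^{-2p_0}+(1-z^2)\sum_{p_0<\nu_r\leqslant l}z^{-2\nu_r}=z^{-2l},\]
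which is the weight of the one term that we keep. The last assertion follows
from Theorem~\ref{thm:A} and \eqref{eq:limit}.
\end{proof}

\begin{proposition}\label{prop:patterns}
Fix $u\in W$ and put $u^*=w_0uw_0$. The states of
$\bigsqcup_{w\in W}\Sy^\circ_{\lambda,u,w}$ are in bijection with the patterns
$P$ with top row $\lambda^*$. The state attached to $P$ has weight
$\z^{\wt(P)}$, and it belongs to the system with $w=(\Omega(P)*u^*)w_0$.
\end{proposition}

\begin{proof}
For a vector $\dd$, let $\pi_j\dd=s_j\dd$ if
$\langle\dd,\alpha_j^\vee\rangle>0$, and $\pi_j\dd=\dd$ otherwise. The vector
$\delta^*=-w_0\delta$ is strictly dominant, so
$\pi_j(y\delta^*)=(s_j*y)\delta^*$. Let $\dd$ list the colors of the paths,
starting with those that have already left the grid. Within a column any order
will do. We show that $\dd$ evolves by applying $\pi_j$ for each circled $s_j$.

The paths $j$ and $j+1$ meet at a $\Gamma$ vertex exactly when
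$\nu_j=\kappa_{j+1}$. The paths at one vertex are consecutive, say
$j,\ldots,l$, and only the last can continue to the right. Applying
$\pi_j,\ldots,\pi_{l-1}$ in turn gives that path the largest color, as the
Boltzmann weights require. So the $\Gamma$ row acts by $\pi_j$ for each $j<r$
with $\nu_j=\kappa_{j+1}$, in increasing order. In the same way the $\Delta$ row
acts by $\pi_j$ for each $j<r$ with $\nu_j=\mu_{j+1}$, in decreasing order.

In types $B$ and $C$, the operator $H$ at the wall is $\pi_r$. In type $B$ we
record the choice of the term containing $z$ in $1+z$ or $1+zH$ by lowering
$\nu_r$ by $\frac12$. This accounts for the extra factor $z$ in \eqref{eq:nk}.
Now $\nu_r$ has the range prescribed for patterns, and $\pi_r$ is applied
exactly when $\nu_r=0$.

In type $D$ we allow the last path, of color $d$ in column $p$, to be recorded
either as $(p,d)$ or as $(-p,-d)$. Since $-w_0$ is $1$ or $\sigma$, the top
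boundary may be recorded as $(\lambda^*,-w_0u\delta)=(\lambda^*,u^*\delta^*)$.
Consider a double row with $k<r$. Negating $\kappa_r$, $\mu_r$ and $d_r$
interchanges $\pi_{r-1}$ with $\pi_r$, and also interchanges their circling
conditions. So we may assume that $\kappa_r\geqslant0$. A sign change is an
available choice exactly when the last path ends in a nonzero column, and we
record it by making $\mu_r$ negative. This gives a bijection with the possible
layers. Counting a sign change as $\nu_r=0$, the last path contributes the
exponent $\kappa_r-2\nu_r+|\mu_r|=|\kappa_r-\mu_r|$.

For the colors there are three cases.
\begin{itemize}
\item If $\mu_r\geqslant0$ and $\nu_{r-1}>0$, then $\pi_{r-1}$ is applied when
$\nu_{r-1}$ equals $\kappa_r$ or $\mu_r$, that is, when it equals their maximum.
The reflection $s_r$ is not circled.
\item If $\mu_r<0$, then the recorded colors change by $\pi_{r-1}$ when
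$\nu_{r-1}=\kappa_r$, and then by $\sigma\pi_{r-1}\sigma=\pi_r$ when
$\nu_{r-1}=-\mu_r$.
\item If $\nu_{r-1}=0$, then $\C$ consists of paths $j,\ldots,r$ with $j<r$. All
of $s_j,\ldots,s_{r-1},s_r,s_{r-2},\ldots,s_j$ are circled. The corresponding
operators $\pi$ bring $-\max_{c\in\C}|c|$ to position $j$, in agreement with
Lemma~\ref{lem:wall}.
\end{itemize}
In each case the colors follow the circling rule. The last double row has two
states. In one the color $d_r$ leaves, with weight $z_r^{-\kappa_r}$, and in the
other $-d_r$ leaves. The recorded vector $\dd$ always lies in
$W\delta^*=-W\delta$, so only the first state has a left boundary of the form
$-w\delta$ with $w\in W$.

In every type, then, the left boundary is
$(\Omega(P)*u^*)\delta^*=-(\Omega(P)*u^*)w_0\delta$.
\end{proof}

\section{Demazure crystals and atoms}\label{sec:crystals}

In this section the Cartan type may be any finite one. We use the following
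facts from~\cite{Kashiwara}. The set $\B_\lambda(s_i*w)$ is the union of the
$i$-strings that meet $\B_\lambda(w)$. The intersection of $\B_\lambda(w)$ with
an $i$-string is empty, or the whole string, or its highest element alone. The
lowest weight element lies in $\B_\lambda(y)$ if and only if
$y\in w_0W_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$.

Let $(i_1,\ldots,i_M)$ be a reduced word for $w_0$. Given $v\in\B_\lambda$, put
$v_0=v$ and let $v_l$ be the lowest element of the $i_l$-string through
$v_{l-1}$. Then $v_M$ is the lowest weight element. Let $\Omega(v)$ be the
$0$-Hecke product, in order of increasing $l$, of those $s_{i_l}$ for which
$\varepsilon_{i_l}(v_{l-1})=0$. The next lemma is a dual form of a theorem of
Fujita \cite[Theorem 1]{Fujita}. We include a short proof.

\begin{lemma}\label{lem:key}
We have $v\in\B_\lambda(w)$ if and only if $w$ is greater than or equal to the
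shortest element of the coset $\Omega(v)w_0W_\lambda$.
\end{lemma}

\begin{proof}
If $\varepsilon_{i_l}(v_{l-1})>0$, then $v_{l-1}\in\B_\lambda(y)$ if and only if
$v_l\in\B_\lambda(y)$. If $\varepsilon_{i_l}(v_{l-1})=0$, then
$v_{l-1}\in\B_\lambda(y)$ if and only if its string meets $\B_\lambda(y)$, that
is, if and only if $v_l\in\B_\lambda(s_{i_l}*y)$. So $v\in\B_\lambda(w)$ if and
only if $\Omega(v)^{-1}*w\in w_0W_\lambda$. With $w_\lambda$ the long element of
$W_\lambda$, this says that $\Omega(v)^{-1}*w*w_\lambda=w_0$.

The lifting property of the Bruhat order says that $s_i*y\geqslant y'$ if and
only if $y\geqslant\min(y',s_iy')$. By induction on the length of $x$,
\begin{equation}\label{eq:lifting}
x*y=w_0\quad\Longleftrightarrow\quad y\geqslant x^{-1}w_0 .
\end{equation}
Our condition is therefore $w*w_\lambda\geqslant\Omega(v)w_0$. Since
$w*w_\lambda$ is the longest element of $wW_\lambda$, the lemma follows.
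\end{proof}

\section{A bijection between colored states and Demazure atoms}
\label{sec:bijection}

We return to the types $B$, $C$ and $D$. Take for $(i_1,\ldots,i_M)$ the
concatenation, in order of decreasing $k$, of the blocks
\[(k,\ldots,r-1,r,r-1,\ldots,k)\qquad\text{or}\qquad
(k,\ldots,r-2,r-1,r,r-2,\ldots,k).\]
The first is used in types $B$ and $C$ for $k\leqslant r$, and the second in
type $D$ for $k\leqslant r-1$. For $v\in\B_\lambda$ define the string data $g_l$
by $v_l=f_{i_l}^{g_l}v_{l-1}$. The dual crystal of $\B_\lambda$ is
$\B_{\lambda^*}$, and the $g_l$ are the usual string data, defined with the
$e_i$, of the element dual to $v$. Computing weights gives
\begin{equation}\label{eq:slack}
\begin{gathered}
-\wt(v)=\lambda^*-\sum_lg_l\alpha_{i_l},\\
c_l:=\varepsilon_{i_l}(v_{l-1})
=\Bigl\langle\lambda^*-\sum_{j>l}g_j\alpha_{i_j},\,\alpha_{i_l}^\vee\Bigr\rangle-g_l .
\end{gathered}
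\end{equation}
By Littelmann \cite[Proposition 1.5, Theorems 6.1 and 7.1]{Littelmann}, the map
$v\mapsto(g_l)$ is a bijection onto the integer vectors for which all
$c_l\geqslant0$ and each block satisfies the following cone inequalities.

In types $B$ and $C$, write the entries of block $k$ as
$(h_k,\ldots,h_r,\bar h_{r-1},\ldots,\bar h_k)$, except that in type $B$ the
middle entry is written $2h_r$. The inequalities are
\[h_k\geqslant\cdots\geqslant h_r\geqslant\bar h_{r-1}\geqslant\cdots
\geqslant\bar h_k\geqslant0 .\]
In type $D$, write the entries as
$(h_k,\ldots,h_{r-2},h',h'',\bar h_{r-2},\ldots,\bar h_k)$. Put
$h_{r-1}=\max(h',h'')$ and $\bar h_{r-1}=\min(h',h'')$. The inequalities are
\[h_k\geqslant\cdots\geqslant h_{r-1},\qquad
\bar h_{r-1}\geqslant\cdots\geqslant\bar h_k\geqslant0 .\]

The passage from string data to patterns is also due to
Littelmann~\cite{Littelmann}. We spell it out in order to follow the numbers
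$c_l$.

\begin{proposition}\label{prop:strings}
There is a bijection $P\mapsto v(P)$ from the patterns with top row $\lambda^*$
to $\B_\lambda$, such that $\wt(v(P))=\wt(P)$ and $\Omega(v(P))=\Omega(P)$.
\end{proposition}

\begin{proof}
Subtract the terms $g_l\alpha_{i_l}$ from $\lambda^*$ one at a time, starting
with $l=M$, so that the blocks are met in order of increasing $k$. Let $\kappa$
consist of the coordinates $k,\ldots,r$ of the weight reached at the start of
block $k$. Put $\bar h_{k-1}=0$, and in types $B$ and $C$ put $\bar h_r=h_r$.
Define
\begin{equation}\label{eq:change}
\nu_j=\kappa_j+\bar h_{j-1}-\bar h_j,\qquad
\mu_{j+1}=\nu_{j+1}+h_j-h_{j+1}
\end{equation}
wherever the right-hand sides make sense. In type $D$ put
$\mu_r=\kappa_r+h'-h''$. The cone inequalities now say that
$\nu_j\leqslant\kappa_j$ and $\mu_{j+1}\geqslant\nu_{j+1}$.

Let $j$ be in the range of \eqref{eq:interlace}. Just before
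$\bar h_j\alpha_j$ is subtracted, the coordinates $j$ and $j+1$ are
$\kappa_j+\bar h_{j-1}$ and $\kappa_{j+1}$. So the corresponding number $c_l$ is
$\nu_j-\kappa_{j+1}$.

Next comes the middle of the block. For the letter $r$, the number $c_l$ is
$\nu_r$ in type $C$ and $2\nu_r$ in type $B$, and the last coordinate becomes
$\nu_r-h_r$. In type $D$ the two middle letters give
\begin{align*}
\kappa_{r-1}+\bar h_{r-2}-\kappa_r-h'&=\nu_{r-1}-\max(\kappa_r,\mu_r),\\
\kappa_{r-1}+\bar h_{r-2}+\kappa_r-h''&=\nu_{r-1}+\min(\kappa_r,\mu_r),
\end{align*}
and the last two coordinates become $\nu_{r-1}-h_{r-1}$ and $\mu_r$.

Just before $h_j\alpha_j$ is subtracted, the coordinates $j$ and $j+1$ are
$\nu_j$ and $\nu_{j+1}-h_{j+1}$. So $c_l=\nu_j-\mu_{j+1}$, and the coordinates
become $\nu_j-h_j$ and $\mu_{j+1}$. At the end of the block the coordinates
$k,\ldots,r$ are $(\nu_k-h_k,\mu)$.

Thus the cone inequalities and the conditions $c_l\geqslant0$ together are
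exactly the inequalities defining a layer. The change of variables is
invertible; in type $D$ one uses $h'-h''=\mu_r-\kappa_r$ and
$h_{r-1}-\bar h_{r-1}=|\kappa_r-\mu_r|$. It turns integrality of the string data
into the congruence conditions on patterns. Summing \eqref{eq:change} gives
$h_k-\nu_k=n_k$, so $\wt(v)=\wt(P)$ by \eqref{eq:slack}. Finally, the conditions
$c_l=0$, taken in order of decreasing $l$, are the circling conditions of
Section~\ref{sec:keys} in the order stated there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and of the algorithm]
The partition function was computed in Proposition~\ref{prop:reduced}.
Propositions~\ref{prop:patterns} and~\ref{prop:strings} give the
weight-preserving bijection. Under it, $\Sy^\circ_{\lambda,u,w}$ corresponds to
\[\{v\in\B_\lambda\mid(\Omega(v)*u^*)w_0=w\}.\]
Take $u=1$. If $w$ is not the shortest element of $wW_\lambda$, then it has a
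reduced word ending in some $s_i$ that fixes $\lambda$, and so
$\partial^\circ_w\z^\lambda=0$. Since the states have monomial weights with
coefficient $1$, the system $\Sy^\circ_{\lambda,1,w}$ is then empty. Therefore
$\Omega(v)w_0$ is always the shortest element of its coset, and
Lemma~\ref{lem:key} becomes
\[v\in\B_\lambda(w)\quad\Longleftrightarrow\quad\Omega(v)w_0\leqslant w .\]
It follows that $\B^\circ_\lambda(w)=\{v\mid\Omega(v)w_0=w\}$. This is the image
of $\Sy^\circ_{\lambda,1,w}$, and it proves the algorithm.

Now take $w=1$. The condition is $\Omega(v)*u^*=w_0$. By \eqref{eq:lifting} this
means that $w_0uw_0\geqslant\Omega(v)^{-1}w_0$, or equivalently
$u^{-1}\geqslant\Omega(v)w_0$. So the image of $\Sy^\circ_{\lambda,u,1}$ is
$\B_\lambda(u^{-1})$.
\end{proof}

\end{document}
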